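\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Uq}{U_q(\g)}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rc}{\check{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\title[Skein Algebras as Integrable Systems]{Orthogonal and Symplectic Skein Algebras as Quantum Integrable Systems}
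\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the missing label problem for tensor products of modules over the quantum groups of types $B$, $C$ and $D$ at generic $q$. More precisely, we construct an explicit commutative subalgebra of the skein algebra of the pair of pants and prove that it has simple spectrum on every tensor product multiplicity space. The subalgebra is generated by transfer matrices built from a solution of the reflection equation. We show that it is a $q$-deformation of the Gaudin algebra and that its commutant is the centraliser of one combination of two figure-eight curves. It follows that for the gauge groups $\operatorname{Spin}(N)$ and $\operatorname{Sp}(N)$ every pants decomposition of a surface, punctured or closed, defines a complete quantum integrable system in its skein algebra.
\end{abstract}

\maketitle
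\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our aim is to extend to the orthogonal and symplectic quantum groups the property which ties Askey--Wilson algebras to recoupling theory. We will construct a commutative subalgebra
\[
\cH\subset \Sk(\Sigma_{0,3})\subset \Uq\otimes\Uq
\]
of the skein algebra of the three-punctured sphere whose eigenvalues distinguish all the irreducible summands of every tensor product $V_\lambda\otimes V_\mu$.

The Askey--Wilson algebra $\operatorname{AW}(m)$ is generated by the intermediate Casimirs in $U_q(\mathfrak{sl}_2)^{\otimes m}$. Cooke and Lacabanne \cite{CL} identified it with the Kauffman bracket skein algebra of the $(m+1)$-punctured sphere, and suggested using skein theory to study other gauge groups. Under their isomorphism a bracketing of $m$ tensor factors becomes a pants decomposition. The curves of the decomposition commute, and their eigenvalues label a basis of each multiplicity space. For $m=3$ two such bases are related by $q$-Racah polynomials.

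If $\g$ has rank $n>1$, the curves no longer suffice, because $V_\lambda\otimes V_\mu$ has multiplicities. A dimension count shows that each pair of pants needs $\frac12(\dim\g-3n)$ further commuting operators. Finding them is the \emph{missing label problem}; see \cite{CPV} for $\mathfrak{sl}_3$. For the undeformed enveloping algebra it is solved by the Gaudin algebra of Feigin, Frenkel and Reshetikhin \cite{FFR}, whose spectrum was shown to be simple by Rybnikov \cite{Ry2}. A Drinfeld twist transports this algebra to the quantum group, but only as formal power series in $\log q$. These need not be skeins and cannot in general be specialised.

The same number of functions is missing from Goldman's commuting family on the character variety \cite{Go}, which in higher rank is a superintegrable system \cite{AR}. In type $A$, additional Hamiltonians were proposed by Coman, Gabella and Teschner \cite{CGT}. Classical integrable systems were constructed by Sun and Zhang on Hitchin components \cite{SZ} and by Kenyon and Ovenhouse from dimers \cite{KO}. Type $A$ also has a ready supply of commuting operators, since its modules extend to the quantum loop algebra. In types $B$, $C$ and $D$ most irreducible modules do not extend, and these are the types that we treat.

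\subsection*{Missing Labels for the Pair of Pants}
Let $\g$ be $\mathfrak{so}_{2n+1}$ or $\mathfrak{sp}_{2n}$ with $n\geq2$, or $\mathfrak{so}_{2n}$ with $n\geq4$, and let $q$ be an indeterminate.

\begin{thm}\label{thm:main}
Let $\cH\subset\Sk(\Sigma_{0,3})$ be generated by the loops around the punctures and the coefficients of the series $t_1(u),\dots,t_n(u)$ of Definition \ref{def:t}.
\begin{enumerate}
\item The algebra $\cH$ is commutative.
\item It has simple spectrum on $\Hom_{\Uq}(V_\nu,V_\lambda\otimes V_\mu)$ for all dominant weights $\lambda,\mu,\nu$, including spin weights.
\item Its specialisation at $q=1$ in $U(\g)\otimes U(\g)$ is the Gaudin algebra.
\item It contains a linear combination $\Theta$ of two figure-eight curves, given in \eqref{eq:Theta}, whose centraliser in $\Sk(\Sigma_{0,3})$ is commutative.
\end{enumerate}
\end{thm}

\noindent By (4), the single element $\Theta$ lies in a unique maximal commutative subalgebra, and so determines the eigenbases in (2).

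\subsection*{Tensor Products and General Surfaces}
Placing a copy of $\cH$ on each piece of a pants decomposition gives the analogue of the recoupling bases for $\operatorname{AW}(m)$.

\begin{thm}\label{thm:trees}
Every bracketing of $m\geq2$ factors determines a commutative subalgebra of $\Sk(\Sigma_{0,m+1})$ which has simple spectrum on all the spaces
\[
\Hom_{\Uq}(V_\nu,V_{\lambda_1}\otimes\dots\otimes V_{\lambda_m}).
\]
\end{thm}

The character variety of the surface $\Sigma_{g,r}$ of genus $g$ with $r$ punctures has dimension $(2g-2+r)\dim\g$, and its generic symplectic leaves have codimension $rn$. The number in the next theorem is therefore the largest possible.

\begin{thm}\label{thm:surfaces}
Let $r\geq0$ and $2g-2+r>0$. Every pants decomposition of $\Sigma_{g,r}$ gives
\[
\tfrac12\big((2g-2+r)\dim\g+rn\big)
\]
pairwise commuting skeins whose classical limits are algebraically independent functions on the character variety.
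\end{thm}

\subsection*{The Reflection Equation and the Gaudin Algebra}
An arbitrary module cannot be placed in the bulk of an integrable spin chain, but it can be placed at a boundary. This rests on a solution of the reflection equation in the affine Birman--Murakami--Wenzl algebra due to Isaev and Ogievetsky \cite{IO}, which depends on a sign. We use a chain with two boundaries of opposite signs and no bulk. The series $t_k(u)$ are its transfer matrices in the sense of Sklyanin \cite{Skl}, fused as in \cite{MN} and written with boundary states as in \cite{GZ}. Related commuting families appear in \cite{IO,IKT,AV}, and the mechanism behind Theorem \ref{thm:main}(1) is the one used there.

The main point of this paper is that the family is complete. To prove it we find enough auxiliary spaces, including one which detects the Pfaffian in type $D$, and then identify the limit $q\to1$. Obtaining Gaudin Hamiltonians as limits of transfer matrices goes back to Talalaev \cite{Ta}. The idea of recognising the Gaudin algebra as the centraliser of one element is Rybnikov's \cite{Ry1}. For two tensor factors his quadratic element is central among the invariants, so we use a quartic one.

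\subsection*{Summary of Sections}
\begin{description}
\item[Section \ref{sec:skein}] We recall skein algebras and define $\Theta$.
\item[Section \ref{sec:RE}] We introduce the $R$- and $K$-matrices and the auxiliary spaces.
\item[Section \ref{sec:transfer}] We define the $t_k(u)$, prove that they commute and find their classical limits.
\item[Section \ref{sec:gaudin}] We describe the Gaudin algebra as a centraliser.
\item[Section \ref{sec:limit}] We prove Theorems \ref{thm:main} and \ref{thm:trees}.
\item[Section \ref{sec:surfaces}] We prove Theorem \ref{thm:surfaces}.
\end{description}

\subsection*{Notation}
Let $G$ be the simply connected group of $\g$ and let $V$ be the vector representation, of dimension $N$. We identify $\g$ with its dual by the form $\frac12\tr_V(xx')$, so that $(\varepsilon_i,\varepsilon_j)=\delta_{ij}$, and we put $\varpi_k=\varepsilon_1+\dots+\varepsilon_k$.

The ground field is $\K=\C(q^{1/4})$, embedded in $\C((\hbar))$ by $q^{1/4}=e^{\hbar/4}$, and $\OO=\K\cap\C[[\hbar]]$. Modules are finite-dimensional $\Uq$-modules of type $1$, and $c_{M,M'}$ denotes their braiding. A commutative algebra has \emph{simple spectrum} on a space if, after extending scalars, the space is a sum of one-dimensional joint eigenspaces. We often omit identity tensor factors.

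\section{Skein Algebras}\label{sec:skein}

This section collects the standard facts about skein algebras that we need; see \cite{BFR} and the references there.

\subsection{Definition and classical limit}

\begin{defn}
The \emph{skein algebra} $\Sk(\Sigma)$ of an oriented surface is spanned over $\K$ by ribbon graphs in $\Sigma\times[0,1]$ coloured by modules and intertwiners, modulo isotopy and the local Reshetikhin--Turaev relations. The product is given by stacking.
\end{defn}

Quantum integers are units in $\OO$. Hence $\OO$-forms of modules split into $\OO$-forms of irreducible modules, and taking intertwiners commutes with specialisation at $\hbar=0$. Colouring by $\OO$-forms gives an $\OO$-algebra $\Sk_\OO(\Sigma)$. If $\Sigma$ has a puncture, this algebra is free over $\OO$ and embeds in $\Sk(\Sigma)$. Setting $\hbar=0$ and evaluating graphs on flat connections gives an algebra morphism
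\[
\Sk_\OO(\Sigma)\to\C[\Hom(\pi_1\Sigma,G)]^G,\qquad Z\mapsto\overline Z,
\]
called the \emph{classical limit}. The skeins of Theorem \ref{thm:surfaces} will lie in $\Sk_\OO(\Sigma_{g,r})$.

\subsection{The pair of pants}
View $\Sigma_{0,3}$ as a disc with two punctures and run vertical strands coloured by modules $M$ and $M'$ through them. A skein then acts on $M\otimes M'$ by an intertwiner, naturally in $M$ and $M'$. This action comes from the Alekseev morphism
\begin{equation}\label{eq:alekseev}
\Sk(\Sigma_{0,3})\to\Uq\otimes\Uq,
\end{equation}
which is injective \cite{BFR}. In particular, a skein which acts by zero for all irreducible $M$ and $M'$ is zero. Put
\[
y=c_{V,M}c_{M,V}\in\End(M\otimes V),\qquad y'=c_{M',V}c_{V,M'}\in\End(V\otimes M').
\]
We also regard $y$ and $y'$ as $N\times N$ matrices with entries in the first and second copy of $\Uq$.

Let $\cS\subset\Sk_\OO(\Sigma_{0,3})$ be the subalgebra spanned by graphs with all edges coloured by $V$. Such a graph is a composite of the maps $y^{\pm1}$, $y'^{\pm1}$ and intertwiners between tensor powers of $V$. Its classical limit $\overline Z(A,B)$ is obtained by setting $\hbar=0$ in these intertwiners and replacing $y,y'$ by the holonomies $A,B$ around the two punctures. The holonomy around the outside is $AB$. Let $\cB\subset\cS$ be generated by the graphs which lie in a collar of one of the three punctures. Its elements are central in $\Sk(\Sigma_{0,3})$ and are polynomials in coloured loops around the punctures.

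Fix intertwiners $\cap\colon V\otimes V\to\K$ and $\cup\colon\K\to V\otimes V$, defined over $\OO$, which satisfy the zigzag identities. We will use the constants
\[
\xi=q^{-N/2},\qquad
(\rho,\tau)=\begin{cases}(q^{1-N},\;q^{N-2})&\text{for }\mathfrak{so}_N,\\(-q^{-1-N},\;q^{N+2})&\text{for }\mathfrak{sp}_N,\end{cases}
\]
which satisfy $\xi^2=\tau\rho^2$. The skein
\[
s_{i,j}=(1\otimes\cap\otimes1)(y^i\otimes y'^{-j})(1\otimes\cup\otimes1)
\]
has classical limit $\pm\tr(A^iB^j)$, with the minus sign for $\mathfrak{sp}_N$. The curves $s_{2,1}$ and $s_{1,2}$ are figure-eights, and we define
\begin{equation}\label{eq:Theta}
\Theta=s_{2,1}-\rho^2s_{1,2}.
\end{equation}

\section{The Reflection Equation}\label{sec:RE}

Here we recall the solutions of the Yang--Baxter and reflection equations and construct submodules of $V^{\otimes k}$ which are preserved by both.

\subsection{$R$-matrices and $K$-matrices}
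The braiding $\sigma=c_{V,V}$ acts on the summands $V_{2\varepsilon_1}$, $V_{\varpi_2}$ and $\K$ of $V\otimes V$ by $q$, $-q^{-1}$ and $\rho$. With $\kappa=\cup\circ\cap$ we have
\begin{equation}\label{eq:bmw}
\sigma-\sigma^{-1}=(q-q^{-1})(1-\kappa),\qquad y\sigma y\sigma=\sigma y\sigma y,\qquad \kappa y\sigma y\sigma=y\sigma y\sigma\kappa=\rho^2\kappa.
\end{equation}
For irreducible $M$, each $\kappa y^j\kappa$ is a scalar multiple of $\kappa$. So $M\otimes V^{\otimes k}$ is a module over the affine Birman--Murakami--Wenzl algebra.

\begin{defn}
For a spectral parameter $x$, let
\[
\Rc(x)=\frac{(\tau-x)(\sigma-x\sigma^{-1})+(q-q^{-1})(\tau-1)x\,\kappa}{(1-x)^2},\qquad
K^\pm(x)=\frac{y\mp\xi x}{\xi\mp xy}.
\]
\end{defn}

Note that $\Rc(0)=\tau\sigma$, $\Rc(\infty)=\sigma^{-1}$ and $K^\pm(0)=\xi^{-1}y$, and that $\Rc(x)$ is the flip at $\hbar=0$. We write $K$ for either of $K^\pm$. We write $f\sim f'$ if two operators differ by a non-zero scalar function of the spectral parameters which is independent of $M$ and $M'$.

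\begin{prop}\label{prop:basic}
We have
\begin{gather}
\Rc_{12}(x)\Rc_{23}(xz)\Rc_{12}(z)=\Rc_{23}(z)\Rc_{12}(xz)\Rc_{23}(x),\qquad \Rc(x)\Rc(x^{-1})\sim1,\label{eq:YB}\\
\Rc(x/z)K(x)\Rc(xz)K(z)=K(z)\Rc(xz)K(x)\Rc(x/z),\label{eq:RE}\\
(\Rc(x)\otimes1)(1\otimes\cup)\sim(1\otimes\Rc(\tau/x))(\cup\otimes1).\label{eq:cross}
\end{gather}
\end{prop}

\begin{proof}
Up to a scalar, $\Rc(x)$ is Jimbo's $R$-matrix \cite{Ji}, for which \eqref{eq:YB} is well known. It is the baxterised element of \cite[Section 2]{IO} with parameters $\nu=\rho$ and $a=-\rho\tau$. By \cite[Proposition 2]{IO}, if $\kappa y\sigma y\sigma=c\kappa$ and $\eta^2=-ac/\nu$, then $(y-\eta x)(y-\eta x^{-1})^{-1}$ solves the reflection equation. Here $c=\rho^2$, so $\eta=\pm\xi$, which gives \eqref{eq:RE}.

Define $f\mapsto f^{\mathrm{rot}}$ by $(f\otimes1)(1\otimes\cup)=(1\otimes f^{\mathrm{rot}})(\cup\otimes1)$. This map exchanges $\sigma$ with $\sigma^{-1}$ and $1$ with $\kappa$. The numerator of $\Rc(x)$ is
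\[
r(x)=\tau\sigma+x^2\sigma^{-1}-x\big(\sigma+\tau\sigma^{-1}-(q-q^{-1})(\tau-1)\kappa\big).
\]
The first relation of \eqref{eq:bmw} gives $r(x)^{\mathrm{rot}}=\tau^{-1}x^2r(\tau/x)$, which proves \eqref{eq:cross}.
\end{proof}

\subsection{Several strands}
A sequence $X=(x_1,\dots,x_k)$ of spectral parameters labels the factors of $V^{\otimes k}$. We denote concatenation by $XY$ and put
\[
\bar X=(x_k^{-1},\dots,x_1^{-1}),\qquad X^\vee=(x_k/\tau,\dots,x_1/\tau),\qquad X^\circ=(\tau/x_k,\dots,\tau/x_1).
\]
We think of $\Rc(b/a)$ as changing adjacent labels $(a,b)$ to $(b,a)$, and of $K(a)$ as changing the first label $a$ to $a^{-1}$. By \eqref{eq:YB}, \eqref{eq:RE} and Matsumoto's theorem, the product of these operators along a reduced word depends only on the signed permutation of the labels.

Let $\Rc_{X,Y}$ be the operator for $XY\to YX$, and let $K_X\in\End(M\otimes V^{\otimes k})$ be the operator for $X\to\bar X$. Comparing reduced words gives
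\begin{equation}\label{eq:fusedRE}
K_{XY}=K_Y\Rc_{\bar X,Y}K_X,\qquad \Rc_{\bar X,\bar Y}K_{YX}=K_{XY}\Rc_{Y,X}.
\end{equation}
Let $\cup_k$ and $\cap_k$ denote $k$ nested cups and caps. We write $\cup_X$ for $\cup_k$ with its ends labelled by $XX^\vee$. By \eqref{eq:cross} and \eqref{eq:YB}, a strand passes across a labelled cup at the cost of a scalar. Applying this repeatedly gives
\begin{equation}\label{eq:slide}
\Rc_{X^\vee,Y}(\cup_X\otimes1)\sim\Rc_{Y,X}(1\otimes\cup_X).
\end{equation}
Consequently $\Rc_{Y,X}\cup_{YX}$ and $\Rc_{Y^\vee,X^\vee}\cup_{XY}$ are both proportional to $\Rc_{X^\vee,Y}(\cup_X\otimes\cup_Y)$, so
\begin{equation}\label{eq:slide2}
(\Rc_{Y,X}\otimes\Rc_{X^\vee,Y^\vee})\cup_{YX}\sim\cup_{XY}.
\end{equation}

\subsection{Auxiliary spaces}

\begin{defn}
A submodule $W\subset V^{\otimes k}$ is \emph{stable} for $X$ if $\Rc_{X,(s)}(W\otimes V)\subset V\otimes W$, where $s$ is an indeterminate.
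\end{defn}

By \eqref{eq:YB} it is equivalent to ask that $\Rc_{(s),X}(V\otimes W)\subset W\otimes V$. Stability depends only on the ratios of the labels and is preserved by intersections. For $1\leq k\leq n$ put
\[
X_k(u)=(u,q^{-2}u,\dots,q^{2-2k}u).
\]
If $X$ has this form, so do $\bar X$ and $X^\circ$. The module $V_{\varpi_k}$ occurs exactly once in $V^{\otimes k}$.

\begin{defn}
The \emph{auxiliary space} $W_k$ is the smallest submodule of $V^{\otimes k}$ which contains $V_{\varpi_k}$ and is stable for $X_k(u)$. Its character is denoted by $\chi_k$.
\end{defn}

\begin{lem}\label{lem:char}
We have $\chi_k=\ch V_{\varpi_k}+\sum_{0\leq j<k}m_{kj}\ch V_{\varpi_j}$ for some integers $m_{kj}$.
\end{lem}

\begin{proof}
Let $F\subset V^{\otimes k}$ be the intersection of the images of the operators $\Rc_{i,i+1}(q^2)$. It is stable by the Yang--Baxter equation. The image of $\Rc(q^2)$ contains $V_{\varpi_2}$ but not $V_{2\varepsilon_1}$. Each $\sigma_{i,i+1}$ acts on $V_{\varpi_k}$ by $-q^{-1}$, so $V_{\varpi_k}\subset F$ and hence $W_k\subset F$.

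At $\hbar=0$ the dual of $F$ is a quotient of the degree $k$ part of the tensor algebra of $V$ modulo the ideal generated by $V_{2\varepsilon_1}$. For $\mathfrak{sp}_N$ this algebra is $\Lambda V$. For $\mathfrak{so}_N$ its relations are $vw+wv=(v,w)z$, where $z$ is an invariant of degree two. This $z$ is central, being proportional to $v^2$ for every non-isotropic $v$. In both cases every constituent of $F$ occurs in some $\Lambda^jV$ with $j\leq k$. This proves the lemma except for $\g=\mathfrak{so}_{2n}$ and $k=n$, where we must exclude the highest weight $\varpi_n-2\varepsilon_n$.

In that case we use the quantum loop algebra $U_q(L\g)$. Its vector modules can be parametrised so that $\Rc(b/a)$ is an intertwiner $V(a)\otimes V(b)\to V(b)\otimes V(a)$ \cite{Ji}. Up to a scalar series this intertwiner is given by the universal $R$-matrix \cite{FR}. Hence the $U_q(L\g)$-submodules of the tensor product labelled by $X_n(u)$ are stable, and $F$ is one of them.

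Let $v$ be the highest weight vector of $V_{\varpi_n}$. For each simple root $\alpha_i$ the weight $\varpi_n+\alpha_i$ has a coordinate equal to $2$, so it is not a weight of $F$. Thus all the Drinfeld generators $x^+_{i,m}$ kill $v$. By the triangular decomposition \cite[Section 12.2]{CP}, the weights of $U_q(L\g)v$ are at most $\varpi_n$. This submodule contains $W_n$, and $\varpi_n-2\varepsilon_n=\varpi_n-\alpha_n+\alpha_{n-1}$ is not at most $\varpi_n$.
\end{proof}

\begin{cor}\label{cor:coords}
There are linear combinations $f_1,\dots,f_n$ of $1,\chi_1,\dots,\chi_n$ such that $f_j(e^z)=I_j(z)+(\text{higher terms})$, where $I_1,\dots,I_n$ are free homogeneous generators of $\C[\g]^G$.
\end{cor}

\begin{proof}
On the Cartan subalgebra put $\zeta_i=e^{z_i}+e^{-z_i}-2=z_i^2+\cdots$. Then
\[
\sum_j x^j\ch\Lambda^jV=(1+x)^{N-2n}\prod_i\big((1+x)^2+x\zeta_i\big).
\]
By Lemma \ref{lem:char}, the functions $1,\chi_1,\dots,\chi_k$ have the same span as the elementary symmetric functions $1,e_1(\zeta),\dots,e_k(\zeta)$, unless $\g=\mathfrak{so}_{2n}$ and $k=n$. In that case $\chi_n$ equals $\frac12\prod_i(e^{z_i}-e^{-z_i})+\frac12e_n(\zeta)$ modulo the span of the earlier ones, and this has lowest term $2^{n-1}z_1\cdots z_n$.
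\end{proof}

\begin{prop}\label{prop:Kpreserves}
For $X=X_k(u)$, the operators $K^\pm_X$ preserve $M\otimes W_k$.
\end{prop}

\begin{proof}
Write $W=W_k$ and $E=V^{\otimes k}$, and let $Y=(su)$. By \eqref{eq:fusedRE} we have $PK_X=K_XQ$ on $M\otimes E\otimes V$, where
\[
P=\Rc_{\bar Y,\bar X}K_Y\Rc_{\bar X,Y},\qquad Q=\Rc_{\bar Y,X}K_Y\Rc_{X,Y}.
\]
Both $P$ and $Q$ preserve $M\otimes W\otimes V$, by stability. The factors $\Rc_{\bar Y,\bar X}$ and $\Rc_{X,Y}$ depend only on $s$. All the operators are regular and invertible at $u=0$, and we mark their values there by a subscript $0$:
\[
P_0\sim\Rc_{\bar Y,\bar X}\,y\,c_{E,V},\qquad Q_0\sim c_{V,E}\,y\,\Rc_{X,Y},\qquad K_0=c_{E,M}c_{M,E}(1\otimes\beta).
\]
Here $\beta$ is a scalar multiple of the half-twist braid on $E$. The last formula follows by induction from the first identity in \eqref{eq:fusedRE}.

First take $M$ trivial. Then $P_0\beta=\beta Q_0$ shows that $P_0$ preserves $\beta W\otimes V$, so $\beta W$ is stable. It contains $V_{\varpi_k}$, so $\beta W=W$ by minimality and dimension. Therefore $K_0$ preserves $M\otimes W$ for every $M$.

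Now let $L=K_0^{-1}K_X$ and $P'=K_0^{-1}PK_0$. Then $P'L=LQ$ and $P'_0=Q_0$, and $P'$ preserves $M\otimes W\otimes V$. Suppose that the map $M\otimes W\to M\otimes(E/W)$ induced by $L$ is non-zero, and let $\varphi$ be its lowest coefficient in $u$. Then $\varphi$ is independent of $s$ and intertwines the actions of $Q_0(s)$ on the subspace and the quotient. Hence it also intertwines those of
\[
T(s)=c_{E,V}^{-1}\Rc_{X,Y}\sim Q_0(0)^{-1}Q_0(s).
\]
As $T(s)$ does not involve $M$, every matrix coefficient $\psi\colon W\to E/W$ of $\varphi$ with respect to $M$ intertwines $T(s)$.

We have $T(\infty)^{-1}=c_{V,E}c_{E,V}$. On any module, the matrix entries of the double braiding with $V$ generate the whole image of $\Uq$. Indeed, their first order terms in $\hbar$ span the image of $\g$, and the images of $\Uq$ and $U(\g)$ have the same dimension. So $\psi$ is $\Uq$-linear. Its kernel contains $V_{\varpi_k}$, which does not occur in $E/W$, and is stable because $\psi$ intertwines $T(s)$. By minimality $\psi=0$. Thus $\varphi=0$, a contradiction.
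\end{proof}

\section{Transfer Matrices}\label{sec:transfer}

We now define the series $t_k(u)$ and prove part (1) of Theorem \ref{thm:main}.

\subsection{Definition}
Let $M''$ be the dual of $M'$, with pairing $M''\otimes M'\to\K$. Together with $\cap_k$ it pairs $M''\otimes V^{\otimes k}$ with $V^{\otimes k}\otimes M'$, and we write $f^t$ for the transpose of $f$. Transposition rotates diagrams through a half turn. It fixes $\sigma$ and $\Rc(x)$, exchanges $\cup$ and $\cap$, and sends $y$ to $y'$. From now on $K^+$ is formed with $M$ and $K^-$ with $M''$.

\begin{defn}\label{def:t}
Let $X=X_k(u)$, and let $p_k$ be a $\Uq$-linear projector of $V^{\otimes k}$ onto $W_k$ defined over $\OO$. The \emph{transfer matrix} is
\[
t_k(u)=(1\otimes\cap_k\otimes1)\Big(K^+_X(1\otimes p_k)\otimes(K^-_{X^\circ})^t\Big)(1\otimes\cup_k\otimes1)\in\End(M\otimes M')(u).
\]
\end{defn}

Every factor has a Taylor expansion at $u=0$ whose coefficients are polynomials over $\OO$ in $y$, $y'^{\pm1}$ and intertwiners of $V^{\otimes k}$. These expansions do not depend on $M$ and $M'$, so they define $t_k(u)\in\cS[[u]]$.

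\begin{ex}\label{ex:Theta}
For $k=1$ we have
\[
t_1(u)=\cap\left(\frac{y-\xi u}{\xi-uy}\otimes\frac{uy'+\xi\tau}{u\xi+\tau y'}\right)\cup
=s_{1,1}+\frac{u}{\xi}\left(\Theta+\tau^{-1}s_{1,0}-\xi^2s_{0,1}\right)+O(u^2).
\]
In particular $\Theta\in\cH$.
\end{ex}

\subsection{Commutativity}
For a sequence $X$ put $D_X=\bar XX^\vee$, and define the \emph{boundary states}
\begin{align*}
\Phi_X&=K^+_X\,\cup_X\colon M\to M\otimes V^{\otimes2k},\\
\Psi_X&=(K^-_{X^\circ}\cup_{X^\circ})^t\colon V^{\otimes2k}\otimes M'\to M'.
\end{align*}
The sequence $D_{X^\circ}$ is $D_X$ read backwards, so in both cases $V^{\otimes2k}$ is labelled by $D_X$.

\begin{lem}\label{lem:exchange}
Let $X=X_k(u)$, $Y=X_l(v)$ and $S=\Rc_{D_X,D_Y}$. Then
\[
S(\Phi_X\otimes1)\Phi_Y\sim(\Phi_Y\otimes1)\Phi_X,\qquad \Psi_Y(1\otimes\Psi_X)S\sim\Psi_X(1\otimes\Psi_Y).
\]
\end{lem}

\begin{proof}
We have $S=\Rc_{\bar X,Y^\vee}(\Rc_{\bar X,\bar Y}\otimes\Rc_{X^\vee,Y^\vee})\Rc_{X^\vee,\bar Y}$, and we apply the three factors in turn. By \eqref{eq:slide} and \eqref{eq:fusedRE},
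\begin{equation}\label{eq:merge}
\Rc_{X^\vee,\bar Y}(\Phi_X\otimes1)\Phi_Y\sim K_X\Rc_{\bar Y,X}K_Y\cup_{YX}=\Phi_{YX}.
\end{equation}
By \eqref{eq:fusedRE} and \eqref{eq:slide2},
\[
(\Rc_{\bar X,\bar Y}\otimes\Rc_{X^\vee,Y^\vee})\Phi_{YX}=K_{XY}(\Rc_{Y,X}\otimes\Rc_{X^\vee,Y^\vee})\cup_{YX}\sim\Phi_{XY}.
\]
Finally $\Rc_{\bar X,Y^\vee}\sim\Rc_{Y^\vee,\bar X}^{-1}$, so \eqref{eq:merge} with $X$ and $Y$ exchanged gives the first relation. The same argument applies to $K^-$, $X^\circ$ and $Y^\circ$, and its transpose is the second relation.
\end{proof}

\begin{thm}\label{thm:commute}
For all $k$ and $l$ we have $t_k(u)t_l(v)=t_l(v)t_k(u)$. Hence $\cH$ is commutative.
\end{thm}

\begin{proof}
By \eqref{eq:alekseev} it is enough to work on $M\otimes M'$. Keep the notation of Lemma \ref{lem:exchange}. Let $W_k^\perp$ be the annihilator of $W_k$ under $\cap_k$. The left and right annihilators agree, since reversing the pairing changes it only by a sign and the action of the pivotal element. By transposition, $W_k^\perp$ is stable for $X^\vee$. Consider the subspaces
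\[
\mathfrak a_X=W_k\otimes V^{\otimes k},\quad \mathfrak b_X=V^{\otimes k}\otimes W_k^\perp,\quad \mathfrak p_X=\mathfrak a_X+\mathfrak b_X,\quad \mathfrak n_X=\mathfrak a_X\cap\mathfrak b_X
\]
of $V^{\otimes2k}$. They are stable for $D_X$, so $S$ carries each of them, and each of their analogues for $Y$, across to the other tensor factor.

The image of $\cup_k$ lies in $\mathfrak p_X$. By Proposition \ref{prop:Kpreserves}, $\Phi_X$ therefore takes values in $M\otimes\mathfrak p_X$. The transpose of the same statement for $K^-$ says that $\Psi_X$ vanishes on $\mathfrak n_X\otimes M'$.

Write $(p_k\otimes1)\cup_k=(1\otimes p_k')\cup_k$, where $p_k'$ is a projector with kernel $W_k^\perp$, and put $\pi_X=1\otimes p_k'$. Then $t_k(u)=\Psi_X\pi_X\Phi_X$. On
\[
\mathfrak p_X/\mathfrak n_X=\mathfrak a_X/\mathfrak n_X\oplus\mathfrak b_X/\mathfrak n_X
\]
the map $\pi_X$ induces the projection onto the first summand. So on the tensor product of these subquotients we have $S(\pi_X\otimes\pi_Y)=(\pi_Y\otimes\pi_X)S$. Operators on different tensor factors commute, and Lemma \ref{lem:exchange} now gives
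\begin{align*}
t_k(u)t_l(v)&=\Psi_X(1\otimes\Psi_Y)\,(\pi_X\otimes\pi_Y)\,(\Phi_X\otimes1)\Phi_Y\\
&\sim\Psi_Y(1\otimes\Psi_X)\,S\,(\pi_X\otimes\pi_Y)\,(\Phi_X\otimes1)\Phi_Y\\
&=\Psi_Y(1\otimes\Psi_X)\,(\pi_Y\otimes\pi_X)\,S\,(\Phi_X\otimes1)\Phi_Y\;\sim\; t_l(v)t_k(u).
\end{align*}
The factor of proportionality is independent of $M$ and $M'$. For trivial modules the transfer matrices are scalars. They are non-zero, since $t_k(u)=\pm\dim W_k$ at $\hbar=0$. So the factor is $1$.
\end{proof}

\subsection{Classical limits}
For $Z\in\cS$ we expand $\overline Z(e^{2a},e^{2b})$ as a power series in $(a,b)\in\g\oplus\g$, and call its lowest homogeneous part the \emph{initial term} of $Z$. Let $\cP\subset\C[\g\oplus\g]^G$ be the algebra generated by the \emph{polarisations}, that is, the bihomogeneous components of the polynomials $I_j(a+b)$.

\begin{prop}\label{prop:initial}
Every non-zero homogeneous element of $\cP$ is the initial term of an element of $\cH\cap\cS$.
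\end{prop}

\begin{proof}
At $\hbar=0$ all the $R$-matrices in Definition \ref{def:t} become flips. Thus $K^+_X$ and $(K^-_{X^\circ})^t$ become the $k$-th tensor powers of $\frac{A-u}{1-uA}$ and $\frac{1+uB}{B+u}$, each followed by the reversal of the factors. These two matrices preserve the bilinear form, because $A$ and $B$ do. Therefore
\[
\overline{t_k(u)}=\pm\chi_k\left(\frac{A-u}{1-uA}\cdot\frac{B+u}{1+uB}\right).
\]
Put $A=e^{2a}$, $B=e^{2b}$ and $w=\frac{1+u}{1-u}$. The argument of $\chi_k$ becomes $\exp(2wa+2w^{-1}b+\cdots)$. By Corollary \ref{cor:coords}, some linear combination of $1,t_1(u),\dots,t_n(u)$ has classical limit $I_j(wa+w^{-1}b)$ plus terms of higher degree in $(a,b)$. Distinct powers of $w$ are linearly independent series in $u$. So each polarisation is the initial term of a finite linear combination of coefficients. Sums of products give the rest of $\cP$.
\end{proof}

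\section{The Gaudin Algebra}\label{sec:gaudin}

This section concerns the undeformed algebra $U=U(\g\oplus\g)$. Let $U_{\leq m}$ be its PBW filtration, with associated graded Poisson algebra $\C[\g\oplus\g]$, and let $U^\g$ be the subalgebra of diagonal invariants. Let $\cG\subset U^\g$ be the Gaudin algebra \cite{FFR} for two distinct real points, and put $d=\frac12(\dim\g+3n)$. We use the following known results.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item The $d$ polarisations form a regular sequence in $\C[\g\oplus\g]$ \cite{CM}.
\item The algebra $\cP$ is a maximal Poisson-commutative subalgebra of $\C[\g\oplus\g]^G$ \textup{(\cite{PY}, for the involution exchanging the summands)}.
\item The algebra $\cG$ is commutative and its associated graded algebra is $\cP$ \textup{(\cite{FFR}; see \cite[Section 2]{Ry2})}.
\item The algebra $\cG$ has simple spectrum on the highest weight vectors of any tensor product of two finite-dimensional irreducible $\g$-modules \cite[Section 3]{Ry2}.
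\end{enumerate}
\end{thm}

\begin{lem}\label{lem:low}
The invariants in $\C[\g\oplus\g]$ of degree at most $3$ are spanned by $1$, $\tr a^2$, $\tr b^2$ and $\tr(a+b)^2$. In particular $U^\g_{\leq3}\subset\cG$.
\end{lem}

\begin{proof}
A bihomogeneous invariant of degree at most $3$ has degree at most $1$ in one variable. By Kostant \cite{Ko}, the equivariant polynomial maps $\g\to\g$ are generated over $\C[\g]^G$ by the gradients of the $I_j$. One of the $I_j$ is quadratic and the others have degree at least $4$.
\end{proof}

The function $h=\tr(a^3b-ab^3)$ lies in $\cP$. The next proof is an instance of Poincar\'e's non-resonance argument.

\begin{lem}\label{lem:poisson}
The Poisson centraliser of $h$ in $\C[\g\oplus\g]^G$ is $\cP$.
\end{lem}

\begin{proof}
Put $c=a+b$. Up to a constant, the Hamiltonian vector field of $h$ is
\[
\dot c=0,\qquad \dot a=[c,\;a^3+b^3].
\]
It is tangent to the subspace on which $c$ lies in the Cartan subalgebra $\mathfrak t$, and restriction to this subspace is injective on invariants. Write $a=a_0+\sum_\alpha a_\alpha e_\alpha$ with $a_0\in\mathfrak t$, and put $b_0=c-a_0$. The vector field kills the coordinates of $c$ and $a_0$.

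By equivariance, the derivative of $z\mapsto z^3$ at $z\in\mathfrak t$ multiplies $e_\alpha$ by the quadratic form $Q_\alpha(z)=\alpha(z^3)/\alpha(z)$. So, up to terms of higher degree in the root coordinates,
\[
\dot a_\alpha=\omega_\alpha a_\alpha,\qquad \omega_\alpha=\alpha(c)\big(Q_\alpha(a_0)-Q_\alpha(b_0)\big)=-\omega_{-\alpha}.
\]
In the coordinates $c$ and $x=a_0-b_0$ we find
\[
\omega_{\varepsilon_i\mp\varepsilon_j}=(c_i\mp c_j)\Big(c_ix_i+c_jx_j\pm\tfrac12(c_ix_j+c_jx_i)\Big),\qquad \omega_{\varepsilon_i}=c_i^2x_i,\qquad\omega_{2\varepsilon_i}=2c_i^2x_i.
\]
Among the positive roots, the monomials $c_ic_jx_i$ and $c_j^2x_i$ with $i<j$ occur only for $\varepsilon_i\mp\varepsilon_j$, with coefficients $\mp\frac12$ and $-\frac12$. It follows that the $\omega_\alpha$ with $\alpha>0$ are linearly independent over $\C$.

Let $f$ be an invariant which commutes with $h$, and take the part of its restriction which has lowest degree in the root coordinates. This part is killed by $\sum_\alpha\omega_\alpha a_\alpha\partial/\partial a_\alpha$. So it is a polynomial in $c$, $a_0$ and the products $a_\alpha a_{-\alpha}$, which are $d$ variables in all. Hence the elements of the centraliser of degree at most $m$ span a space of dimension $O(m^d)$, and the centraliser has transcendence degree at most $d$. It contains $\cP$, which has transcendence degree $d$. So $f$ is algebraic over $\cP$ and therefore Poisson-commutes with $\cP$. Theorem \ref{thm:known}(2) gives $f\in\cP$.
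\end{proof}

\begin{cor}\label{cor:centraliser}
If the symbol of $H\in U^\g_{\leq4}$ is a non-zero multiple of $h$, then the centraliser of $H$ in $U^\g$ is $\cG$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:known}(3) and Lemma \ref{lem:low} we have $H\in\cG$. If $\zeta\in U^\g$ commutes with $H$, its symbol lies in $\cP$ by Lemma \ref{lem:poisson}. Subtract an element of $\cG$ with the same symbol and use induction on the degree.
\end{proof}

\section{Simplicity of the Spectrum}\label{sec:limit}

We now identify the specialisation of $\cH$ with $\cG$. Proposition \ref{prop:initial} describes a different limit, in which the skein algebra becomes commutative, so we begin by comparing the two.

\subsection{Comparing the two limits}
Let $\UU=U_\hbar(\g\oplus\g)$ be the $\hbar$-adic quantum group, so that $\UU/\hbar\UU=U$. By \eqref{eq:alekseev} we have $\Sk(\Sigma_{0,3})\subset\UU[\hbar^{-1}]$. For $Z\in\hbar^m\UU$, let $\ell_m(Z)\in U$ be the class of $\hbar^{-m}Z$. If $Z$ is a skein then $\ell_m(Z)\in U^\g$. The \emph{specialisation} of $\cH$ in Theorem \ref{thm:main}(3) means $\ell_0(\cH\cap\UU)$.

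\begin{lem}\label{lem:symbol}
We have $\cS\subset\UU$. If $Z\in\cS\cap\hbar^m\UU$, then $\ell_m(Z)\in U_{\leq m}$. Moreover $\overline Z(e^{2a},e^{2b})$ has no terms of degree less than $m$, and its term of degree $m$ is the class of $\ell_m(Z)$ in $U_{\leq m}/U_{\leq m-1}$.
\end{lem}

\begin{proof}
This is a form of the quantum duality principle. Let $\delta_j\colon\UU\to\UU^{\otimes j}$ be the iterated coproduct followed by $(\mathrm{id}-\epsilon)^{\otimes j}$, where $\epsilon$ is the counit. By \cite[Section 7]{Dr} and \cite{Ga},
\[
\UU'=\{\,Z\in\UU\mid\delta_j(Z)\in\hbar^j\UU^{\otimes j}\text{ for all }j\,\}
\]
is a closed subalgebra and $\UU'/\hbar\UU'$ is commutative. Let $L$ be a matrix obtained by evaluating one leg of the universal $R$-matrix, or of its inverse, on $V$. Then $\delta_j(L)$ is a product of $j$ copies of $L-1$, each divisible by $\hbar$. So the entries of $y^{\pm1}$ and $y'^{\pm1}$ lie in $\UU'$, and $\cS\subset\UU'$.

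Choose a basis $(x_i)$ of $\g\oplus\g$ adapted to the two summands. Put $Z_i=\frac14\tr\big(x_i(y-1)\big)$, using $y'$ for the second summand. Then $Z_i\in\UU'$ and $Z_i=\hbar x_i+O(\hbar^2)$.

If $Z\in\UU'\cap\hbar^m\UU$, then $\delta_{m+1}$ kills $\ell_m(Z)$, which means that $\ell_m(Z)\in U_{\leq m}$. Subtracting ordered monomials $Z^e$ in the $Z_i$ and iterating, we obtain a unique expansion $Z=\sum_ec_eZ^e$. Here $c_e\in\C[[\hbar]]$, and $\hbar^{m-|e|}$ divides $c_e$ for $|e|\leq m$. Thus $\UU'/\hbar\UU'$ is the power series ring in the $Z_i$. The image of $Z$ in this ring has no terms of degree less than $m$, and its term of degree $m$ is the class of $\ell_m(Z)$.

The images of $y$ and $y'$ preserve the bilinear form, by the last relation of \eqref{eq:bmw} and its transpose. They are therefore $e^{2a}$ and $e^{2b}$, where the coordinates of $(a,b)$ equal the $Z_i$ up to higher terms. The image of $Z\in\cS$ is then $\overline Z(e^{2a},e^{2b})$.
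\end{proof}

We will use this lemma as follows. Suppose that $Z\in\cS\cap\hbar^m\UU$ has initial term of degree greater than $m$. Then $\ell_m(Z)\in U_{\leq m-1}$, where $U_{\leq-1}=0$. If $\ell_m(Z)=\ell_{m-1}(Z')$ for some $Z'\in\cS\cap\hbar^{m-1}\UU$, then
\[
Z-(q-1)Z'\in\cS\cap\hbar^{m+1}\UU,
\]
and this element has the same classical limit as $Z$. We call this step \emph{correcting $Z$ by $Z'$}.

\subsection{Specialisation of $\cH$}

\begin{prop}\label{prop:upper}
If a skein $Z\in\hbar^m\UU$ commutes with $\Theta$, then $\ell_m(Z)\in\cG$.
\end{prop}

\begin{proof}
Take a loop coloured by $V$ around one of the punctures and subtract its counit. The result lies in $\hbar^2\UU$, because $U^\g_{\leq1}=\C$. Its initial term is a non-zero multiple of $\tr a^2$, $\tr b^2$ or $\tr(a+b)^2$. By Lemmas \ref{lem:low} and \ref{lem:symbol},
\begin{equation}\label{eq:lowlift}
U^\g_{\leq j}=\ell_j(\cB\cap\hbar^j\UU)\qquad\text{for }0\leq j\leq2.
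\end{equation}
Adding an element of $\cB$ to $\Theta$ gives a skein with classical limit
\[
\pm\tr\big(A^2B-AB^2-A^2+A+B^2-B\big).
\]
Expand this at $A=e^{2a}$ and $B=e^{2b}$. There are no invariants of degree $1$ or $3$, the terms of degree $0$ and $2$ cancel, and the term of degree $4$ is $\pm16h$. By \eqref{eq:lowlift} we can correct this skein repeatedly by elements of $\cB$ until we reach some $\Theta'\in(\Theta+\cB)\cap\hbar^4\UU$. The symbol of $H=\ell_4(\Theta')$ is $\pm16h$, by Lemma \ref{lem:symbol}.

As $\cB$ is central, $Z$ commutes with $\Theta'$. So $\ell_m(Z)$ commutes with $H$, and Corollary \ref{cor:centraliser} applies.
\end{proof}

\begin{prop}\label{prop:lower}
For every $j\geq0$ we have $\cG\cap U_{\leq j}\subset\ell_j(\cH\cap\cS\cap\hbar^j\UU)$.
\end{prop}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. The right-hand side is a vector space. It contains $\cG\cap U_{\leq j-1}$, by the induction hypothesis and multiplication by $q-1$.

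Let $\zeta\in\cG$ have degree exactly $j$. By Proposition \ref{prop:initial}, its symbol is the initial term of some $Z\in\cH\cap\cS$. Suppose that $Z\in\hbar^m\UU$ with $m<j$. By Theorem \ref{thm:commute} and Example \ref{ex:Theta}, $Z$ commutes with $\Theta$. So $\ell_m(Z)\in\cG\cap U_{\leq m-1}$ by Proposition \ref{prop:upper}, and the induction hypothesis lets us correct $Z$ by an element of $\cH\cap\cS$. After at most $j$ corrections we have $Z\in\hbar^j\UU$. Now $\ell_j(Z)$ lies in $\cG$ and has the same symbol as $\zeta$, so their difference lies in $\cG\cap U_{\leq j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Theorem \ref{thm:commute}. Since $\cH$ is a $\K$-algebra, we may divide by powers of $q-1$. So Propositions \ref{prop:upper} and \ref{prop:lower} give $\ell_0(\cH\cap\UU)=\cG$, which is (3).

The highest weight vectors of weight $\nu$ in the $\hbar$-adic form of $V_\lambda\otimes V_\mu$ form a free $\C[[\hbar]]$-module, whose reduction is the classical multiplicity space. By Theorem \ref{thm:known}(4), some $\zeta\in\cG$ has distinct eigenvalues on this reduction. Choose $Z\in\cH\cap\UU$ with $\ell_0(Z)=\zeta$. The discriminant of its characteristic polynomial is non-zero modulo $\hbar$, so $Z$ has distinct eigenvalues. As $\cH$ is commutative, this proves (2).

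Finally, let $Z\in\UU$ be a skein commuting with $\Theta$. By Proposition \ref{prop:upper} and (3), we can write $Z=Z'+(q-1)Z''$, where $Z'\in\cH\cap\UU$ and $Z''\in\UU$ is again a skein commuting with $\Theta$. Iterating, we see that $Z$ is an $\hbar$-adic limit of elements of $\cH\cap\UU$. Any two such limits commute. Every skein has a non-zero multiple in $\UU$, so (4) follows.
\end{proof}

\begin{rmk}
The discriminant in this proof is a non-zero rational function of $q^{1/4}$. So (2) holds for all weights at once when $q$ is specialised to a transcendental number. For given weights it holds for all but finitely many complex $q$. Our argument does not determine the exceptional values.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
A bracketing cuts the $m$-punctured disc into $m-1$ pairs of pants, one for each vertex of the corresponding binary tree. Skeins on different pieces commute, so the copies of $\cH$ generate a commutative algebra. The multiplicity space is a direct sum, over the colourings of the inner edges of the tree by dominant weights, of tensor products of two-fold multiplicity spaces, one for each vertex. The loops along the cutting curves act through the centre of $\Uq$ and separate the colourings. By naturality, the copy of $\cH$ at a vertex acts on the tensor factor of that vertex, where it has simple spectrum by Theorem \ref{thm:main}(2).
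\end{proof}

\section{Integrability for General Surfaces}\label{sec:surfaces}

It remains to select the right number of elements of $\cH$ and to check that they stay independent when pairs of pants are glued.

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
The span of the polarisations of $I_j$ contains the three linearly independent elements $I_j(a)$, $I_j(b)$ and $I_j(a+b)$. Completing them to a basis for each $j$ requires $e=d-3n=\frac12(\dim\g-3n)$ further polynomials in all. By Proposition \ref{prop:initial} these are the initial terms of some $H_1,\dots,H_e\in\cH\cap\cS$. Consider the map
\[
G\times G\to\C^{d},\qquad(A,B)\mapsto\big(f_j(A),\,f_j(B),\,f_j(AB),\,\overline{H_i}(A,B)\big)_{j\leq n,\;i\leq e},
\]
with $f_j$ as in Corollary \ref{cor:coords}. By Theorem \ref{thm:known}(1), the lowest terms of its components at $(1,1)$ form a regular sequence. So the fibre through $(1,1)$ has codimension $d$ there, and the map is open near this point. The $f_j$ are local coordinates on $G/\!\!/G$ at the class of $1$. Hence any three regular semisimple classes close to $1$, together with any small values of the $\overline{H_i}$, are realised by a flat connection on the pair of pants.

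A pants decomposition of $\Sigma_{g,r}$ has $2g-2+r$ pieces and $3g-3+2r$ curves, counting those around the punctures. Place $H_1,\dots,H_e$ on each piece. Orient the curves, and place on each of them the $n$ combinations of coloured loops with characters $f_1,\dots,f_n$. These elements of $\Sk_\OO(\Sigma_{g,r})$ commute: two of them can be made disjoint unless they are both of the form $H_i$ on the same piece, where Theorem \ref{thm:commute} applies. Their number is
\[
(2g-2+r)e+(3g-3+2r)n=\tfrac12\big((2g-2+r)\dim\g+rn\big).
\]

Now assign a regular semisimple class close to $1$ to each curve, and small values of the $\overline{H_i}$ to each piece. By the first paragraph, each piece carries a flat connection with these data. The holonomies on the two sides of an inner curve are conjugate, so the connections glue. Thus the values of the classical limits of our skeins fill a set with non-empty interior, and these functions are algebraically independent.
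\end{proof}

\end{document}
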